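\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}
\usepackage[margin=2.2cm]{geometry}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\newcommand{\E}{{\rm E}}
\newcommand{\Prob}{{\rm P}}
\newcommand{\N}{{\rm N}}
\newcommand{\F}{\mathcal F}
\newcommand{\JK}{{\rm JK}}
\newcommand{\SJ}{{\rm SJ}}
\newcommand{\MQ}{{\rm MQ}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Jackknife Inference with Two-Way Clustering and\\ Two-Way Fixed Effects on Any Network}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Regressions that are clustered in two dimensions often include fixed effects for both. The theory of the two-way cluster jackknife excludes this case, and known primitive conditions for other variance estimators require the pattern of non-empty cells to be locally balanced. We prove that the OLS estimator is close to an average of unbiased estimators that each use few clusters. This holds for any pattern of cells, provided that deleting a small fraction of the sample removes little of the residual variation in the regressor of interest. The representation leads to a new jackknife variance estimator that is never biased downward under two-way clustering. Under moment and non-degeneracy conditions, the estimator is consistent and its $t$-test has correct asymptotic size, with no condition on leverage or connectivity. The same conditions make the minimum norm quadratic unbiased estimator consistent. They do not rescue the existing two-way jackknife tests, whose asymptotic size can be arbitrarily close to one.
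\end{abstract}

\section{Introduction}\label{sec:intro}

Two-way cluster-robust variance estimators (CRVEs) go back to \citet{MH}, \citet{CGM}, and \citet{Thompson}. Their asymptotic theory is developed in \citet{Menzel}, \citet{Yap}, and \citet{DDG}, among others, for a fixed number of regressors. In applications, a model that is clustered by firm and year, or by teacher and student, often contains a fixed effect for every cluster as well. The number of regressors may then be proportional to the sample size, and the residuals need not resemble the disturbances.

With one-way clustering, the cluster jackknife has a guarantee that holds in every design: \citet{Hansen} shows that a version of it is never biased downward. \citet{MNW} extends the cluster jackknife to two dimensions and argues that this robustness should carry over. Most of the simulations in that paper have two-way fixed effects, but its consistency theorem rules them out. Two questions therefore remain. Is there a two-way jackknife that is never biased downward? And can the variance be estimated consistently when there are two-way fixed effects and the pattern of non-empty cells is arbitrary?

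The closest work on the second question is \citet{JM}. It studies the minimum norm quadratic unbiased estimator (MINQUE) of \citet{Rao} and proves consistency under an eigenvalue condition. For two-way fixed effects, it verifies that condition when the subpanel around each observation is sufficiently balanced, and it reports simulations in which MINQUE works although this requirement fails. \citet{Chen} studies identification for the same linear system. Earlier results for many controls include \citet{CJN} and \citet{KSS}, for independent disturbances, and \citet{Verdier}, which replaces OLS by a generally less efficient estimator.

We answer both questions. In Section~\ref{sec:concepts}, we set out the model and the existing estimators. In Section~\ref{sec:new}, we introduce the subsample jackknife. It pairs an estimate computed from a few clusters with the estimate that omits those clusters.

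Section~\ref{sec:properties} contains the main results. Theorem~\ref{thm:bias} shows that the subsample jackknife is never biased downward. Theorem~\ref{thm:rep}, on which the asymptotic theory rests, shows that good subsamples exist whatever the pattern of cells. Its only hypothesis is that the residual sum of squares of the regressor of interest is stable when a small fraction of the observations is deleted. Theorem~\ref{thm:cons} deduces consistency and asymptotically exact $t$-tests, with finite-sample error bounds, for both the subsample jackknife and MINQUE. The sample may be disconnected, may contain observations with leverage one, and need not contain a single balanced $2\times2$ subpanel.

In Section~\ref{sec:examples}, we verify the stability condition for two broad classes of designs. We also construct a design that satisfies all our assumptions but in which the two-term, three-term, and max-se jackknives of \citet{MNW} understate the variance by an arbitrarily large factor. Section~\ref{sec:conclusions} concludes.

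\section{Cluster-Robust Variance Estimation with Fixed Effects}\label{sec:concepts}

The model is
\begin{equation}\label{model}
y=x\beta+Z\gamma+D\delta+u,
\end{equation}
where $y$, $x$, and $u$ are $N$-vectors and the scalar $\beta$ is the parameter of interest. The $N\times p$ matrix $Z$ contains $p\ge0$ controls. Observation $i$ belongs to cluster $g(i)$, one of $G$ in the first dimension, and to cluster $h(i)$, one of $H$ in the second. The matrix $D$ contains the dummies for all $G+H$ clusters. The clusters have $N_g\ge1$ and $N_h\ge1$ observations, and their intersections, or cells, may have any size, including zero. We condition on the regressors throughout.

Write $i\sim j$ if observations $i$ and $j$ share a cluster in either dimension. Two-way clustering means that
\begin{equation}\label{twoway}
\E(u)=0,\qquad \Sigma=\E(uu^\top)\text{ exists},\qquad \Sigma_{ij}=0\text{ unless }i\sim j.
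\end{equation}
The \emph{network} of the sample is the bipartite multigraph whose vertices are the clusters and in which observation $i$ is an edge from $g(i)$ to $h(i)$. A vector $f$ with $D^\top f=0$ is a \emph{circulation}. A closed walk in the network defines a circulation if we add $+1$ each time an edge is crossed forward and $-1$ each time it is crossed backward.

A linear estimator $f^\top y$ is unbiased for $\beta$ exactly when $f$ belongs to
\[
\F=\{f:\ x^\top f=1,\ Z^\top f=0,\ D^\top f=0\}.
\]
Let $M$ project off the columns of $[Z\;D]$, and suppose that $R=x^\top Mx>0$. The OLS estimator is $\hat\beta=w^\top y$, where $w=Mx/R$ is the element of $\F$ with the smallest Euclidean norm. Its variance is
\[
V=w^\top\Sigma w=\sum_{i\sim j}w_iw_j\Sigma_{ij}.
\]

For a set $T$ of observations, let $R_T$ be the residual sum of squares from regressing $x$ on $[Z\;D]$ with $T$ deleted. If $R_T>0$, the OLS estimator that omits $T$ is $w_T^\top y$, where $w_T$ is the shortest element of $\F$ that vanishes on $T$. Nuisance coefficients that are no longer identified play no role. Because $\|w\|^2=1/R$, $\|w_T\|^2=1/R_T$, and $w_T-w$ is orthogonal to $w$,
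\begin{equation}\label{pyth}
\|w_T-w\|^2=(R/R_T-1)\,\|w\|^2.
\end{equation}

Let $\hat\beta^{(g)}$ be the estimate that omits cluster $g$, and let
\[
\hat V_G^{\JK}=\frac{G-1}{G}\sum_{g=1}^G(\hat\beta^{(g)}-\hat\beta)^2 .
\]
Define $\hat V_H^{\JK}$ and $\hat V_I^{\JK}$ in the same way from the second dimension and from the non-empty cells. The two-term, three-term, and max-se jackknife CRVEs of \citet{MNW} are
\begin{equation}\label{old}
\hat V^{(2)}=\hat V_G^{\JK}+\hat V_H^{\JK},\qquad
\hat V^{(3)}=\hat V^{(2)}-\hat V_I^{\JK},\qquad
\hat V^{(\max)}=\max\{\hat V^{(3)},\hat V_G^{\JK},\hat V_H^{\JK}\}.
\end{equation}
The first is the largest of the three. Their weakness is that omitting a cluster leaves behind observations that are correlated with it through the other dimension.

The estimator studied by \citet{JM} avoids this problem by solving a linear system. Let $\Omega$ minimize the Frobenius norm $\|\Omega\|_F$ subject to
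\begin{equation}\label{minque}
M\Omega M=\Omega,\qquad \Omega_{ij}=w_iw_j\text{ whenever }i\sim j.
\end{equation}
Then $u^\top\Omega u$ is unbiased for $V$. With $\hat u$ the OLS residual vector from \eqref{model}, the feasible MINQUE is $\hat V_{\MQ}=\hat u^\top\Omega\hat u$. The matrix $ww^\top$ always satisfies \eqref{minque}, but it is useless for estimation. The difficulty is to show that some solution has a norm much smaller than $\|ww^\top\|_F=\|w\|^2$.

\section{Subsample Cluster-Jackknife CRVEs}\label{sec:new}

For $f\in\F$, let $T(f)$ be the set of observations that share a cluster with some observation at which $f$ is non-zero. A \emph{subsample system} is a finite list of vectors $f_m\in\F$, with probabilities $\pi_m$, such that $R_{T_m}>0$ for each $T_m=T(f_m)$. For example, $f_m$ could be the OLS weights for a small subpanel. Each $m$ yields two unbiased estimates,
\[
\hat\beta_m=f_m^\top y\qquad\text{and}\qquad\hat\beta^{(m)}=w_{T_m}^\top y .
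\]
The first uses only the subsample, and the second omits every cluster that the subsample touches. By \eqref{twoway}, they are uncorrelated. Define
\begin{equation}\label{V0}
\hat V_0=\sum_m\pi_m(\hat\beta_m-\hat\beta)(\hat\beta-\hat\beta^{(m)})
\qquad\text{and}\qquad
\hat\zeta=\sum_m\pi_m(2\hat\beta-\hat\beta_m-\hat\beta^{(m)}).
\end{equation}
Neither depends on $\beta$, $\gamma$, or $\delta$. The analog of $\hat V_0$ for a sample mean with equal-sized one-way clusters, each used as a subsample, is exactly the usual jackknife, and $\hat\zeta$ is then zero. Using products of uncorrelated estimates to remove bias is familiar from \citet{KSS}.

The quality of a system depends on how close the average of the $f_m$ is to $w$, how heavily the $f_m$ use each observation, and how much the deletions matter. Let
\[
\bar f=\sum_m\pi_mf_m,\qquad b=\sum_m\pi_m|f_m|,
\]
where absolute values are taken element by element, and set
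\begin{equation}\label{tau}
\tau=\frac{\|\bar f-w\|}{\|w\|}+\frac{\|b\|}{\|w\|}\,\max_m\frac{\|w_{T_m}-w\|}{\|w\|}.
\end{equation}
This number is positive and can be computed from the regressors. The \emph{subsample-jackknife CRVE} is
\begin{equation}\label{SJ}
\hat V_{\SJ}=\frac{1}{1-\epsilon}\Big(\hat V_0+\frac{\hat\zeta^2}{4\epsilon}\Big),\qquad \epsilon=\min\{\tau,1/2\}.
\end{equation}

\section{Properties of the Subsample-Jackknife CRVE}\label{sec:properties}

\subsection{Bias}

The first result needs nothing beyond \eqref{twoway}.

\begin{theorem}\label{thm:bias}
For every design, every subsample system, and every distribution that satisfies \eqref{twoway}, the following hold.
\begin{itemize}
\item[(i)] $\E\big(\hat V_0+(\hat\beta-\beta)\hat\zeta\big)=V$.
\item[(ii)] $\E(\hat V_{\SJ})\ge V$.
\end{itemize}
\end{theorem}

All proofs are in Appendix~\ref{app}. Part~(i) provides an exactly unbiased estimator under a null hypothesis about $\beta$. Part~(ii) is a two-way counterpart of the result in \citet{Hansen}. Like the three-term CRVEs, $\hat V_{\SJ}$ can be negative. Taking its positive part preserves~(ii).

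\subsection{Consistency}

Define
\begin{equation}\label{rho}
\lambda=\frac{\max_gN_g+\max_hN_h}{N},\qquad L=1+\log(G+H),\qquad \rho=13\sqrt{(p+2)\lambda L}.
\end{equation}
Thus $\rho$ is small when no cluster contains a large share of the sample. The stability of the design is measured by $\eta\ge0$, where
\begin{equation}\label{eta}
\eta^2=\max_{|T|\le\rho N}\frac{R}{R_T}-1,
\end{equation}
and $\eta=\infty$ if one of these $R_T$ is zero. In words, $\eta^2$ is the largest proportional increase in the classical variance of $\hat\beta$ that can be caused by deleting a fraction $\rho$ of the observations. It involves neither $y$ nor the precision with which the fixed effects are estimated.

\begin{theorem}\label{thm:rep}
The following hold for every design.
\begin{itemize}
\item[(i)] Let $s\ge1$ be an integer, and let $a\ge0$ be such that $R_T\ge R/(1+a^2)$ whenever $|T|\le4LN/s$. Then there are vectors $f_m\in\F$, each with at most $(p+2)(6s+1)$ non-zero elements, and probabilities $\pi_m$, such that
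\[
\|\bar f-w\|\le a\|w\|\qquad\text{and}\qquad\|b\|\le38L\sqrt{1+a^2}\,\|w\|.
\]
\item[(ii)] If $\eta\le1$, there is a subsample system with $\tau\le55L\eta$.
\item[(iii)] For any subsample system, the MINQUE matrix satisfies $\|\Omega\|_F\le\tau\|w\|^2$. In particular, $\|\Omega\|_F\le55L\eta\|w\|^2$ if $\eta\le1$.
\end{itemize}
\end{theorem}

Part~(i) is the key step. It says that OLS is nearly an average of unbiased estimators that each use few observations, and that the averaging involves little cancellation. The number of fixed effects enters only through its logarithm.

The proof deletes a few edges so that the network falls into pieces of small diameter, and it then writes the remaining OLS weights as a combination of short closed walks. The random partitions that we use are those of \citet{CKR} and \citet{FRT}, and the passage from short routes to low congestion follows an idea of \citet{Racke}. Related cycle covers are constructed in \citet{PY}. \citet{Halkiewicz} uses edge-disjoint cycles to obtain exact tests in fixed-effects models.

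Consistency requires two assumptions.

\begin{assumption}\label{as:dep}
The variance $V$ is positive, and $u=\sum_ku^k$ is a finite sum of independent mean-zero vectors. For each $k$, there is a symmetric and reflexive relation $\sim_k$ such that:
\begin{itemize}
\item[(a)] $i\sim_kj$ implies $i\sim j$.
\item[(b)] Two subvectors of $u^k$ are independent if no index of one is related by $\sim_k$ to an index of the other.
\item[(c)] $\sigma_k=\max_i\{\E(u_i^k)^4\}^{1/4}$ is finite.
\end{itemize}
\end{assumption}

Let $\Delta_k=\max_i\#\{j:j\sim_ki\}$, and define
\begin{equation}\label{kappa}
\Lambda=\sum_k\sigma_k^2\Delta_k,\qquad\kappa=\Lambda\|w\|^2/V.
\end{equation}
The largest eigenvalue of $\Sigma$ is at most $\Lambda$, so $\kappa\ge1$.

\begin{assumption}\label{as:stable}
Along the sequence of models, $\kappa^{3/2}L\eta\to0$.
\end{assumption}

With a single component and $\sim_1$ equal to $\sim$, Assumption~\ref{as:dep} is the usual independence version of two-way clustering. It requires neither exchangeability nor a factor structure. The investigator does not need to know the components or the relations, so the disturbances may in fact be independent, clustered by cell, clustered in one dimension, or a sum of such terms. All our statistics are unchanged when a vector in the span of $D$ is added to $u$. Additive cluster effects of any size may therefore be removed before the assumptions are checked.

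The ratio $\kappa$ measures degeneracy. Suppose that fourth moments are bounded. Then $\kappa$ is bounded if each observation depends on a bounded number of others and the eigenvalues of $\Sigma$ are bounded away from zero. It is also bounded if cluster sizes within each dimension are comparable, $\|w\|^2=O(1/N)$, and $V$ is of order $1/\min\{G,H\}$. This is the strongly dependent case considered by \citet{Yap} and \citet{MNW}. Some restriction on $\kappa$ is needed for normal critical values, because $\hat\beta$ can have a non-Gaussian limit under two-way clustering \citep{Menzel}.

\begin{theorem}\label{thm:cons}
Let Assumption~\ref{as:dep} hold. Let $\hat V$ be either $\hat V_{\SJ}$ or $\hat V_{\MQ}$, and let $t=(\hat\beta-\beta)/\hat V^{1/2}$, defined arbitrarily when $\hat V\le0$. For any subsample system with $\tau\le1/2$, the following hold.
\begin{itemize}
\item[(i)] $\E|\hat V/V-1|\le11\kappa\tau$.
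\item[(ii)] $\sup_z|\Prob(t\le z)-\Phi(z)|\le C\kappa^{3/4}\tau^{1/2}$, where $C$ is a universal constant.
\item[(iii)] If Assumption~\ref{as:stable} also holds and the system is that of Theorem~\ref{thm:rep}(ii), then $\hat V/V\to1$ in probability and $t\to\N(0,1)$ in distribution.
\end{itemize}
\end{theorem}

Since the bounds are non-asymptotic, the convergence in part~(iii) is uniform over any sequence of classes of models on which Assumption~\ref{as:stable} holds uniformly. The number of controls may grow, as long as the stability condition holds at the corresponding $\rho$.

For MINQUE, part~(iii) dispenses with both the eigenvalue condition and the local balance conditions of \citet{JM}. It imposes \eqref{eta} instead, so the two sets of conditions are not nested. Local balance excludes whole classes of networks, such as those without short cycles, whatever the regressor may be. Proposition~\ref{prop:any} below shows that our condition does not.

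\subsection{Computation}\label{subsec:compute}

MINQUE does not require a subsample system. It can be computed by conjugate gradients, as described in \citet{JM}. The proof of Theorem~\ref{thm:cons} shows that parts~(i) and~(ii) hold for MINQUE with $\tau$ replaced by $\|\Omega\|_F/\|w\|^2$, which is therefore a natural diagnostic.

For the subsample jackknife, any system may be used, and \eqref{tau} measures how good it is. The proof of Theorem~\ref{thm:rep} is constructive. When $\eta\le1$, it gives a randomized algorithm that finds a system with $\tau\le110L\eta$ in expected polynomial time; see the end of Appendix~\ref{app:rep}.

\section{Examples}\label{sec:examples}

\subsection{Arbitrary Networks}

If the regressor of interest has a non-degenerate random component, the shape of the network is irrelevant.

\begin{proposition}\label{prop:any}
Consider any sequence of networks and controls with $\rho\to0$ and $\operatorname{rank}(M)\ge cN$ for some $c>0$. Suppose that $x$ is the sum of a vector in the span of $[Z\;D]$ and a vector $\xi\sim\N(0,\Xi)$, where the eigenvalues of $\Xi$ lie in a fixed interval $[1,K]$. Then $\eta^2=O_P\big(\rho\log(e/\rho)\big)$.
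\end{proposition}

Note that $\lambda\ge4/(G+H)$. Hence, if $p$ and $\kappa$ are bounded, Assumption~\ref{as:stable} holds in probability as soon as $\lambda L^7\to0$. Up to logarithms, this says only that the largest cluster is a vanishing fraction of the sample. It covers sparse matched data with stayers, bridges, and many connected components.

\subsection{Well-Connected Networks}

For well-connected networks, the regressors can be arbitrary bounded vectors. For a set $U$ of clusters, let $\vol(U)$ be the sum of their sizes. The network has conductance at least $\phi\in(0,1]$ if, whenever $\vol(U)\le N$, at least $\phi\vol(U)$ observations have exactly one of their two clusters in $U$.

\begin{proposition}\label{prop:exp}
Let the network have conductance at least $\phi$. Let $\tilde X$ be $[x\;Z]$ with the fixed effects partialed out. Suppose that every row of $\tilde X$ has norm at most $K$ and that the smallest eigenvalue of $\tilde X^\top\tilde X$ is at least $N$. There is a universal constant $C$ such that $\eta^2\le CK^2\rho/\phi$ whenever the right-hand side is at most one.
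\end{proposition}

A panel with no empty cells, in which cell sizes differ by a factor of at most $K_0$, has conductance at least $1/(2K_0)$. For such panels, with $p$, $K$, $K_0$, and $\kappa$ bounded, Assumption~\ref{as:stable} holds when $L^5/\min\{G,H\}\to0$. The regressor may be a treatment dummy, or it may be strongly correlated within clusters in both dimensions.

\subsection{Failure of the Omit-One-Cluster Jackknife}

If $\hat V_G^{\JK}$ and $\hat V_H^{\JK}$ were never biased downward for the corresponding one-way terms of $V$, as \citet[Section~4.2]{MNW} suggests, then $\hat V^{(2)}$ would always be conservative. It is not.

For an integer $m\ge1$, consider a block with three clusters in each dimension. Its cell sizes, and the value of the regressor in each cell, are
\begin{equation}\label{block}
(N_{gh})=\begin{pmatrix}m&2m&1\\2m&m&1\\1&1&0\end{pmatrix},\qquad
(x_{gh})=\begin{pmatrix}1/m&-1/(2m)&0\\1/(2m)&-1/m&0\\-2&2&\cdot\end{pmatrix}.
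\end{equation}
The sample consists of $B$ copies of this block, with no clusters in common, and $p=0$.

\begin{theorem}\label{thm:fail}
For every $m\ge1$ and every $\theta>9/(4m+3)^2$, there are Gaussian disturbances for which Assumptions~\ref{as:dep} and~\ref{as:stable} hold as $B\to\infty$, but $\hat V^{(2)}/V$ converges in $L^1$ to a constant less than $\theta$. Consequently, a two-sided test of a true null based on any of the estimators in \eqref{old}, with critical value tending to $z$, has asymptotic rejection probability at least $2\Phi(-z\sqrt\theta)$.
\end{theorem}

As in \citet{MNW}, a non-positive variance estimate is counted as a rejection. When $m=1$, no cell has more than two observations, yet tests at the .05 level can reject about 40\% of the time. For large $m$, the rejection probability is arbitrarily close to one. In the same designs, tests based on $\hat V_{\SJ}$ or $\hat V_{\MQ}$ have correct asymptotic size by Theorem~\ref{thm:cons}. The example is a worst case. It does not conflict with the consistency theorem of \citet{MNW}, which has no fixed effects, or with the favorable simulations in that paper.

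\section{Conclusions}\label{sec:conclusions}

Two-way clustered inference with two-way fixed effects does not require a dense or locally balanced sample. If the residual variation in the regressor of interest survives the deletion of a small fraction of the observations, then OLS is close to an average of estimators based on few clusters. Pairing each of them with the estimator that omits those clusters gives a jackknife that is never biased downward and, for non-degenerate disturbances, consistent. The same representation proves that MINQUE is consistent. Omitting one cluster at a time has neither guarantee.

Several questions remain open. Our stability condition is sufficient, and we do not know whether the fraction $\rho$, which is of order $\sqrt\lambda$ up to logarithms, can be reduced to order $\lambda$. The constants are too large for the bound $55L\eta$ to be informative with a few dozen clusters, and we have not studied such samples by simulation. Finally, the proof of Theorem~\ref{thm:rep} uses the fact that two sets of fixed effects define a graph, so it does not cover three or more sets.

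\appendix
\numberwithin{equation}{section}

\section{Proofs}\label{app}

Throughout, $e=\hat\beta-\beta=w^\top u$. Given a subsample system, let $q_m=w-w_{T_m}$ and
\begin{equation}\label{A}
A=ww^\top-\sum_m\pi_mf_mw_{T_m}^\top=(w-\bar f)w^\top+\sum_m\pi_mf_mq_m^\top .
\end{equation}
If the $i$th element of $f_m$ is non-zero and $j\sim i$, then $j\in T_m$, and so the $j$th element of $w_{T_m}$ is zero. Therefore
\begin{equation}\label{Apattern}
A_{ij}=w_iw_j\quad\text{whenever }i\sim j.
\end{equation}
The $i$th row of $\sum_m\pi_mf_mq_m^\top$ has norm at most $b_i\max_m\|q_m\|$, so
\begin{equation}\label{Anorm}
\|A\|_F\le\|w-\bar f\|\,\|w\|+\|b\|\max_m\|q_m\|=\tau\|w\|^2 .
\end{equation}
Together, \eqref{Apattern} and \eqref{Anorm} show that $\tau>0$.

\subsection{Proof of Theorem~\ref{thm:bias}}

Let $e_m=f_m^\top u$ and $e^{(m)}=w_{T_m}^\top u$. Then
\[
(e_m-e)(e-e^{(m)})=e^2-e_me^{(m)}-e\,(2e-e_m-e^{(m)}).
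\]
Averaging over $m$ gives
\begin{equation}\label{ident}
\hat V_0=u^\top Au-e\hat\zeta .
\end{equation}
By \eqref{twoway} and \eqref{Apattern}, $\E(u^\top Au)=V$, which proves part~(i). Since $e\hat\zeta\le\epsilon e^2+\hat\zeta^2/(4\epsilon)$, we have $\E\{\hat V_0+\hat\zeta^2/(4\epsilon)\}\ge V-\epsilon V$. This proves part~(ii). \qed

\subsection{Proof of Theorem~\ref{thm:rep}}\label{app:rep}

Give edge $i$ a length $d_i>0$, and consider the shortest-path distance between vertices. The \emph{random center map} $z$ at scale $r$ is defined as follows. Draw $\vartheta$ uniformly from $[r/2,r]$ and, independently, a uniformly random ordering of the vertices. Let $z(v)$ be the first vertex in the ordering that lies within distance $\vartheta$ of $v$. Let $P_i(r)$ be the probability that $z(g(i))\ne z(h(i))$. The first lemma is the argument of \citet{CKR} and \citet{FRT}, which we include for completeness.

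\begin{lemma}\label{lem:centers}
For every $r>0$ and every edge $i$, $\sum_{j\ge0}2^{-j}r\,P_i(2^{-j}r)\le2Ld_i$.
\end{lemma}

\begin{proof}
List the vertices $v_1,v_2,\ldots$ of the component containing edge $i$ in order of their distance from the pair $\{g(i),h(i)\}$. Let $I_k$ be the interval between the distances from $v_k$ to $g(i)$ and to $h(i)$. Its length is at most $d_i$.

Suppose that the two centers differ, and let $v_k$ be the first vertex in the random ordering that is within $\vartheta$ of the pair. It is within $\vartheta$ of only one endpoint, since otherwise it would be the center of both. Hence $\vartheta\in I_k$. Moreover, $v_k$ precedes $v_1,\ldots,v_{k-1}$, which are also within $\vartheta$ of the pair. That event has probability $1/k$ and is independent of $\vartheta$. Thus
\[
rP_i(r)\le2\sum_kk^{-1}\,\big|I_k\cap[r/2,r]\big|.
\]
Summing over the scales $2^{-j}r$ and using $\sum_{k\le G+H}k^{-1}\le L$ proves the lemma.
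\end{proof}

Fix $s$ and $a$ as in part~(i). A \emph{routing} consists of a set $T$ with $|T|\le4LN/s$ and integer-valued circulations $c_i$, $i\notin T$, such that
\[
\|c_i\|_1\le6s+1\qquad\text{and}\qquad w_T=\sum_{i\notin T}w_{T,i}\,c_i .
\]
Its \emph{load} is the vector $\sum_{i\notin T}|w_{T,i}|\,|c_i|$. There are finitely many routings.

\begin{lemma}\label{lem:route}
For every $\ell\ge0$ with $\|\ell\|\le1$, there is a routing whose load has inner product at most $38L\|w_T\|$ with $\ell$.
\end{lemma}

\begin{proof}
Use the lengths $d_i=\ell_i+N^{-1/2}$, so that $\|d\|\le2$ and $\sum_id_i\le2N^{1/2}$. Let $r_j=2^{-j}sN^{-1/2}$. Draw a center map $z_0$ at scale $r_0$, and let $T$ be the set of edges whose endpoints have different centers. By Lemma~\ref{lem:centers},
\[
\E|T|\le2L\sum_id_i/r_0\le4LN/s .
\]
Fix a realization with $|T|\le4LN/s$. This also fixes $w_T$.

Choose $J$ with $2^J>s$, and draw center maps $z_j$ at scales $r_j$ for $j=1,\ldots,J$. Every edge is longer than $r_J$, so $z_J(v)=v$. Fix a shortest path for each ordered pair of vertices in the same component. Let $\Gamma_v$ be the signed edge vector of the walk
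\[
v=z_J(v)\to z_{J-1}(v)\to\cdots\to z_0(v)
\]
along these paths. The leg from $z_j(v)$ to $z_{j-1}(v)$ has length at most $r_j+r_{j-1}=3r_j$. The whole walk therefore has length at most $3r_0$, and it contains at most $3s$ edges.

For $i\notin T$, let $\iota_i$ be the $i$th unit vector and put
\[
c_i=\iota_i+\Gamma_{h(i)}-\Gamma_{g(i)}.
\]
The endpoints of edge $i$ have the same center under $z_0$, so $c_i$ comes from a closed walk. It is thus an integer-valued circulation with $\|c_i\|_1\le6s+1$. The vector $w_T$ vanishes on $T$ and sums to zero within each cluster. Hence the coefficient of each $\Gamma_v$ in $\sum_{i\notin T}w_{T,i}c_i$ is zero, and this sum equals $w_T$. We have constructed a routing.

Let $X_{ij}$ indicate that $z_j(g(i))\ne z_j(h(i))$, and note that $X_{i0}=0$ for $i\notin T$. The $j$th legs of $\Gamma_{h(i)}$ and $\Gamma_{g(i)}$ cancel unless $X_{ij}=1$ or $X_{i,j-1}=1$. Therefore
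\[
d^\top|c_i|\le d_i+\sum_{j=1}^J6r_j(X_{ij}+X_{i,j-1})\le d_i+9\sum_{j=1}^Jr_jX_{ij}.
\]
By Lemma~\ref{lem:centers}, the expectation of the right-hand side is at most $19Ld_i$. Since $\ell\le d$, the expected inner product of the load with $\ell$ is at most
\[
19L\sum_i|w_{T,i}|\,d_i\le38L\|w_T\|.
\]
Some realization attains this bound.
\end{proof}

\subsubsection*{Proof of part (i)}

Let $b^*$ be the point of smallest norm in the convex hull of the loads of all routings. It is non-negative. It is also non-zero, because every load dominates $|w_T|$ and $w_T\ne0$. Set $\ell=b^*/\|b^*\|$. By the optimality of $b^*$, every load has inner product at least $\|b^*\|$ with $\ell$. Lemma~\ref{lem:route} and $\|w_T\|^2=1/R_T$ then give
\[
\|b^*\|\le38L\sqrt{1+a^2}\,\|w\|.
\]

Take the convex combination of routings that produces $b^*$, and let $f^*$ be the same combination of their vectors $w_T$. Then $f^*\in\F$, and $\|f^*-w\|\le a\|w\|$ by \eqref{pyth}. After absorbing signs into the circulations and relabeling them,
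\[
f^*=\sum_k\alpha_kc_k\qquad\text{and}\qquad b^*=\sum_k\alpha_k|c_k|,
\]
where $\alpha_k\ge0$ and each $c_k$ is a circulation with at most $6s+1$ non-zero elements.

The $c_k$ annihilate the fixed effects, but they do not yet define unbiased estimators. The vector $\alpha$ lies in the polytope
\[
\Big\{\alpha'\ge0:\ \sum_k\alpha'_k\,x^\top c_k=1,\quad\sum_k\alpha'_k\,Z^\top c_k=0,\quad\sum_k\alpha'_k=\sum_k\alpha_k\Big\}.
\]
This polytope is bounded and is defined by $p+2$ equations, so each of its vertices has at most $p+2$ non-zero coordinates. Write $\alpha=\sum_m\pi_m\alpha^m$ as a convex combination of vertices, and let $f_m=\sum_k\alpha^m_kc_k$. Then $f_m\in\F$, and $f_m$ has at most $(p+2)(6s+1)$ non-zero elements. Moreover, $\bar f=f^*$ and $b\le b^*$ element by element. \qed

\subsubsection*{Proof of part (ii)}

Because $\eta$ is finite, $\rho<1$, and so $(p+2)\lambda<1\le L$. Take $s=\lceil\{L/((p+2)\lambda)\}^{1/2}\rceil$. Then $4L/s\le\rho$, so part~(i) applies with $a=\eta$. An observation shares a cluster with at most $\lambda N$ observations. Hence
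\[
|T_m|/N\le(p+2)(6s+1)\lambda\le6\sqrt{(p+2)\lambda L}+7(p+2)\lambda\le\rho .
\]
It follows that $R_{T_m}>0$ and, by \eqref{pyth}, that $\|q_m\|\le\eta\|w\|$. Thus $\tau\le\eta+38\sqrt2\,L\eta\le55L\eta$. \qed

\subsubsection*{Proof of part (iii)}

Every vector in $\F$ is left unchanged by $M$, so $MAM=A$. By \eqref{Apattern}, $A$ satisfies \eqref{minque}. The result follows from \eqref{Anorm} and part~(ii). \qed

\subsubsection*{The algorithm}

By Markov's inequality, each of the two random stages in Lemma~\ref{lem:route} attains twice its bound with probability at least $1/2$, and can be repeated until it does. With $s$ as in part~(ii), the doubled bound on $|T|$ is still at most $\rho N$. We can therefore find, for any $\ell$, a routing whose load has inner product at most $K_1=76\sqrt2\,L\|w\|$ with $\ell$. Every such load has norm at most $K_2=(6s+1)\sqrt{2N}\,\|w\|$.

Let $S_0=0$. Obtain $S_n$ by adding to $S_{n-1}$ the load found for $\ell=S_{n-1}/\|S_{n-1}\|$, with $\ell=0$ at the first step. Then
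\[
\|S_n\|^2\le(\|S_{n-1}\|+K_1)^2+K_2^2,
\]
and induction gives $\|S_n\|\le nK_1+\sqrt n\,K_2$. After $n=(6s+1)^2N$ steps, the average load has norm at most $77\sqrt2\,L\|w\|$. Using it in place of $b^*$ gives $\tau\le110L\eta$. The decomposition of $\alpha$ into vertices is a standard linear programming computation.

\subsection{Proof of Theorem~\ref{thm:cons}}

\begin{lemma}\label{lem:quad}
Under Assumption~\ref{as:dep}, $\Var(u^\top Qu)\le10\Lambda^2\|Q\|_F^2$ for every fixed matrix $Q$.
\end{lemma}

\begin{proof}
We may take $Q$ to be symmetric. First consider a single component, with constants $\sigma$ and $\Delta$, and call two indices linked if they are related for that component. We have $|\Cov(u_iu_j,u_ku_l)|\le\sigma^4$. This covariance is zero unless each of the four indices is linked to one of the other three and, in addition, some index in $\{i,j\}$ is linked to one in $\{k,l\}$.

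A graph on four points with no isolated point contains a perfect matching or a star with three edges. Thus at least one of ten patterns of links must be present:
\begin{itemize}
\item[(a)] $\{ik,jl\}$ or $\{il,jk\}$, which gives two patterns;
\item[(b)] $\{ij,kl\}$ together with a link between the two pairs, which gives four;
\item[(c)] one index linked to the other three, which gives four.
\end{itemize}
We show that the sum of $|Q_{ij}Q_{kl}|$ over each pattern is at most $\Delta^2\|Q\|_F^2$.

For (a), this follows from $2|Q_{ij}Q_{kl}|\le Q_{ij}^2+Q_{kl}^2$. For the other cases, let $\mathcal N_i$ be the set of indices linked to $i$, and put
\[
\mu_i=\sum_{j\in\mathcal N_i}|Q_{ij}|,\qquad\nu_i=\sum_{k,l\in\mathcal N_i}|Q_{kl}|.
\]
By the Cauchy--Schwarz inequality, $\|\mu\|^2\le\Delta\|Q\|_F^2$ and $\|\nu\|^2\le\Delta^3\|Q\|_F^2$. The sum for (b) is $\sum_i\sum_{k\in\mathcal N_i}\mu_i\mu_k\le\Delta\|\mu\|^2$, and the sum for (c) is $\mu^\top\nu\le\|\mu\|\|\nu\|$. Hence the variance for one component is at most $10\sigma^4\Delta^2\|Q\|_F^2$.

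With several components, the terms $u^{k\top}Qu^k$ and $2u^{k\top}Qu^l$, for $k<l$, are mutually uncorrelated. The variance matrix of $u^k$ has largest eigenvalue at most $\sigma_k^2\Delta_k$, so that $\Var(u^{k\top}Qu^l)\le\sigma_k^2\Delta_k\sigma_l^2\Delta_l\|Q\|_F^2$. Adding the variances proves the lemma.
\end{proof}

\subsubsection*{Proof of part (i)}

\emph{Proof for $\hat V_{\SJ}$}: Here $\epsilon=\tau$. Lemma~\ref{lem:quad}, \eqref{Anorm}, and \eqref{kappa} give
\[
\E|u^\top Au-V|\le\sqrt{10}\,\kappa\tau V.
\]
Next, $\hat\zeta=(w-\bar f+\sum_m\pi_mq_m)^\top u$. Since $\bar f\in\F$, we have $\|b\|\ge\|\bar f\|\ge\|w\|$, and so the vector in parentheses has norm at most $\tau\|w\|$. Thus $\E(\hat\zeta^2)\le\kappa\tau^2V$ and $\E|e\hat\zeta|\le\kappa^{1/2}\tau V$. From \eqref{SJ} and \eqref{ident},
\[
\E|\hat V_{\SJ}/V-1|\le\frac{\sqrt{10}\,\kappa\tau+\kappa^{1/2}\tau+\kappa\tau/4+\tau}{1-\tau}\le11\kappa\tau .
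\]

\emph{Proof for $\hat V_{\MQ}$}: The matrix $\Omega$ is unique and hence symmetric. Let $\tilde x=Mx$, which has norm $1/\|w\|$. Since $\hat u=Mu-e\tilde x$,
\[
\hat V_{\MQ}=u^\top\Omega u-2e\,\tilde x^\top\Omega u+e^2\,\tilde x^\top\Omega\tilde x .
\]
By Theorem~\ref{thm:rep}(iii), $\|\Omega\tilde x\|\le\tau\|w\|$ and $|\tilde x^\top\Omega\tilde x|\le\tau$. With Lemma~\ref{lem:quad}, this yields
\[
\E|\hat V_{\MQ}/V-1|\le(\sqrt{10}\,\kappa+2\kappa^{1/2}+1)\tau\le7\kappa\tau .\qquad\qed
\]

\subsubsection*{Proof of parts (ii) and (iii)}

We use Stein's method for dependency graphs; see \citet[Section~3.2]{Ross}. Let
\[
S_{ik}=w_iu_i^k/V^{1/2},\qquad Y_{ik}=\sum_{j\sim_ki}S_{jk},\qquad W=\sum_{i,k}S_{ik}=e/V^{1/2}.
\]
Then $S_{ik}$ has mean zero and is independent of $W-Y_{ik}$, and $\E\sum_{i,k}S_{ik}Y_{ik}=1$. For a function $\psi$ with $|\psi'|\le1$ and $|\psi''|\le2$, a Taylor expansion of $\psi(W-Y_{ik})$ around $W$ gives
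\begin{equation}\label{stein}
\big|\E\{\psi'(W)-W\psi(W)\}\big|\le\Big\{\Var\Big(\sum_{i,k}S_{ik}Y_{ik}\Big)\Big\}^{1/2}+\sum_{i,k}\E\big(|S_{ik}|Y_{ik}^2\big).
\end{equation}
The solutions of Stein's equation for 1-Lipschitz test functions satisfy these derivative bounds. The right-hand side of \eqref{stein} therefore bounds the Wasserstein distance between $W$ and $\N(0,1)$.

Let $A_k$ have elements $w_iw_j$ when $i\sim_kj$ and zeros elsewhere. By \eqref{Apattern} and \eqref{Anorm}, $\|A_k\|_F\le\tau\|w\|^2$. The same argument applies with $\Omega$ in place of $A$. Since $\sum_{i,k}S_{ik}Y_{ik}=\sum_ku^{k\top}A_ku^k/V$, applying Lemma~\ref{lem:quad} to each component bounds the first term in \eqref{stein} by $\sqrt{10}\,\kappa\tau$.

For the second term, let $a_{ik}=\sum_{j\sim_ki}|w_j|$. Then $\sum_iw_i^2a_{ik}^2\le\Delta_k\|A_k\|_F^2$ and $\sum_ia_{ik}^2\le\Delta_k^2\|w\|^2$. By the H\"older and Cauchy--Schwarz inequalities, the second term is at most
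\[
V^{-3/2}\sum_k\sigma_k^3\sum_i|w_i|a_{ik}^2\le V^{-3/2}\,\tau\|w\|^3\sum_k(\sigma_k^2\Delta_k)^{3/2}\le\kappa^{3/2}\tau .
\]
The Wasserstein distance is thus at most $5\kappa^{3/2}\tau$. The Kolmogorov distance to $\N(0,1)$ is at most its square root \citep[Proposition~1.2]{Ross}.

Finally, let $\omega=(\kappa\tau)^{1/2}$. Part~(ii) is trivial if $\omega>1/2$. Otherwise, part~(i) shows that $|\hat V/V-1|\le\omega$ outside an event of probability at most $11\omega$, and $\sup_z|\Phi(z\sqrt{1\pm\omega})-\Phi(z)|$ is at most a constant times $\omega$. This proves part~(ii). Part~(iii) follows from parts~(i) and~(ii) and Theorem~\ref{thm:rep}(ii). \qed

\subsection{Proof of Proposition~\ref{prop:any}}

Let $M_T$ project onto the vectors that are orthogonal to $[Z\;D]$ and vanish on $T$. Then $R-R_T=\xi^\top(M-M_T)\xi$, and $M-M_T$ is a projection of rank at most $|T|$. Because $R_T$ decreases as $T$ grows, it suffices to consider sets of size $n=\lfloor\rho N\rfloor$. Here $n\to\infty$, since $\rho^2\ge\lambda\ge2/N$ and $\rho\to0$.

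There are at most $(eN/n)^n$ such sets, where $e$ in this proof is Euler's number. For each of them, $R-R_T$ is stochastically smaller than $K\chi^2_n$. We use the standard bound $\Prob(\chi^2_n>2n+3z)\le e^{-z}$ with $z=2n\log(eN/n)$. With probability at least $1-e^{-n}$,
\[
\max_{|T|\le\rho N}(R-R_T)\le8Kn\log(eN/n)\le8K\rho N\log(e/\rho).
\]
Also, $R$ is stochastically larger than a $\chi^2$ variable with $\operatorname{rank}(M)$ degrees of freedom, so $R\ge cN/2$ with probability tending to one. \qed

\subsection{Proof of Proposition~\ref{prop:exp}}

Fix a non-empty $T$, and let $f$ be a circulation with $\max_i|f_i|\le K$. Any vector in the span of $D$ has elements $\nabla_i\psi=\psi_{g(i)}-\psi_{h(i)}$ for some function $\psi$ on the clusters. Let $\mathcal E=\sum_{i\notin T}(\nabla_i\psi)^2$ and $v_0=2|T|/\phi$. We claim that
\begin{equation}\label{cake}
\Big|\sum_{i\notin T}f_i\nabla_i\psi\Big|\le12K\sqrt{v_0\mathcal E}.
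\end{equation}

Let $U_z=\{\psi>z\}$, and let $c(z)$ count the observations outside $T$ that have exactly one cluster in $U_z$. The sum in \eqref{cake} equals $\int F(z)\,dz$, where $F(z)=\sum_{i\notin T}f_i\nabla_i1_{U_z}$. The corresponding sum over all $i$ is zero, and so
\[
|F(z)|\le K\min\{|T|,c(z)\}.
\]
Consider the levels $z$ with $\vol(U_z)\le N$. The other levels are treated in the same way, using the complement of $U_z$. The sets $U_z$ are nested. Hence, for any $v$, the observations counted by $c(z)$ at levels with $\vol(U_z)\le v$ number at most $v$ in total. The integral of $c(z)$ over those levels is at most the sum of $|\nabla_i\psi|$ over these observations, which is at most $\sqrt{v\mathcal E}$.

The levels with $\vol(U_z)\le v_0$ therefore contribute at most $K\sqrt{v_0\mathcal E}$. If $2^kv_0<\vol(U_z)\le2^{k+1}v_0$ with $k\ge0$, then $c(z)\ge\phi\vol(U_z)-|T|\ge2^k|T|$, so that $|F(z)|\le2^{-k}Kc(z)$. These levels contribute at most $2^{-k}K\sqrt{2^{k+1}v_0\mathcal E}$. The total is less than $6K\sqrt{v_0\mathcal E}$, which proves \eqref{cake}.

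Expanding the square and minimizing over $\mathcal E$ now gives
\[
\sum_{i\notin T}(f_i-\nabla_i\psi)^2\ge\|f\|^2-K^2|T|-144K^2v_0\ge\|f\|^2-289K^2|T|/\phi .
\]
Apply this to $f=\tilde Xa/\|a\|$, for which $\|f\|^2\ge N$, where $a$ is any vector whose first element is one. For $|T|\le\rho N$, it follows that $R_T\ge(1-289K^2\rho/\phi)R$ whenever the factor in parentheses is positive. The proposition holds with $C=578$. \qed

\subsection{Proof of Theorem~\ref{thm:fail}}

Let $x_0$ and $D_0$ be the regressor and the dummies for one block. Let $v$ be the vector that takes the value $v_{gh}=x_{hg}$ in cell $(g,h)$. The cell totals of $x_0$ are
\[
\begin{pmatrix}1&-1&0\\1&-1&0\\-2&2&0\end{pmatrix},
\]
and those of $v$ are the transpose. Thus $x_0$ and $v$ are circulations, and $x_0^\top v=1/m$.

\emph{The disturbances.} Let $f$ be a circulation on the block, with cell totals $F_{gh}$. The totals have zero margins and $F_{33}=0$. They are therefore determined by $F_{11}$, $F_{21}$, and $F_{13}=-F_{23}$, and $f^\top v=a_1F_{11}+a_2F_{21}+a_3F_{13}$ for some constants $a_1,a_2,a_3$. Hence
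\[
(f^\top v)^2=a_1^2F_{11}^2+a_2^2F_{21}^2+a_3^2F_{13}^2+2a_1a_2F_{11}F_{21}+2a_1a_3F_{11}F_{13}-2a_2a_3F_{21}F_{23}.
\]
Each product on the right involves cells that share a cluster. The right-hand side is thus $f^\top Ef$ for a symmetric matrix $E$ with $E_{ij}=0$ unless $i\sim j$.

For $\omega>0$, the matrix $E+\omega\mathbf I$ is positive definite on the null space of $D_0^\top$. By Finsler's lemma, $\Sigma_0=E+\omega\mathbf I+\mu D_0D_0^\top$ is positive definite for all sufficiently large $\mu$. It has the zeros required by \eqref{twoway}, and
\begin{equation}\label{Sig0}
f^\top\Sigma_0f=(f^\top v)^2+\omega\|f\|^2\quad\text{for every circulation }f.
\end{equation}
Let the disturbance vectors of the blocks be independent $\N(0,\Sigma_0)$. Then Assumption~\ref{as:dep} holds, and $\kappa$ does not depend on $B$. Deleting $T$ affects at most $|T|$ blocks, so $R_T\ge(1-|T|/B)R$ and $\eta^2=O(\rho)$. Since $\lambda=O(1/B)$, Assumption~\ref{as:stable} holds too.

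\emph{The limit of the jackknife.} For a cluster $c$ of the block, let $Q_c$ be the projection onto the circulations minus the projection onto the circulations that vanish on $c$. If $u_0$ is the disturbance vector for the block containing $c$, then
\[
\hat\beta-\hat\beta^{(c)}=\frac{x_0^\top Q_cu_0-e\,x_0^\top Q_cx_0}{B\|x_0\|^2-x_0^\top Q_cx_0}.
\]
Also, $\E(e^2)=V=x_0^\top\Sigma_0x_0/(B\|x_0\|^4)$. The law of large numbers and \eqref{Sig0} imply that
\begin{equation}\label{limit}
\frac{\hat V^{(2)}}{V}\longrightarrow\frac{\sum_c\{(x_0^\top Q_cv)^2+\omega\|Q_cx_0\|^2\}}{(x_0^\top v)^2+\omega\|x_0\|^2}\quad\text{in }L^1,
\end{equation}
where the sum is over the six clusters of one block.

The circulation $v$ vanishes on the third row, and $x_0$ vanishes on the third column. For these two clusters, $x_0^\top Q_cv=0$.

Now let $c$ be the first row. The circulations that vanish on it are spanned by the within-cell contrasts, which are orthogonal to $x_0$ and $v$, and one further vector $f_0$. This vector is constant within cells and has totals $+1$ in cells $(2,1)$ and $(3,2)$, $-1$ in cells $(2,2)$ and $(3,1)$, and zero elsewhere. We find that
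\[
\|f_0\|^2=2+\frac3{2m},\qquad f_0^\top x_0=4+\frac3{2m},\qquad f_0^\top v=\frac1{2m},
\]
and therefore
\[
x_0^\top Q_cv=\frac1m-\frac{8m+3}{2m(4m+3)}=\frac{3}{2m(4m+3)}.
\]
Swapping the first two rows and the first two columns changes the signs of both $x_0$ and $v$, and transposing the block exchanges them. The same value is thus obtained for the second row and for the first two columns.

As $\omega\to0$, the limit in \eqref{limit} tends to $9/(4m+3)^2$, so it is less than $\theta$ for small $\omega$. The claim about tests follows because $e/V^{1/2}$ is standard normal and no estimator in \eqref{old} exceeds $\hat V^{(2)}$. \qed

\end{document}
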